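\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\Q{\mathcal{Q}}
\def\T{\mathcal{T}}
\def\H{\mathcal{H}}
\def\HL{\mathcal{H}_L}
\def\Su{\mathcal{S}}
\def\X{\mathcal{X}}
\def\Z{\mathcal{Z}}
\def\sing{\mathfrak{X}}
\def\vir{\mathrm{vir}}
\def\Bni{B_{\mathrm{ni}}}
\def\Bnr{B_{\mathrm{nr}}}

\begin{document}

\title[Counting singular curves on a moving surface]{Counting singular curves in $\P^3$ on a moving surface of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the curves in $\P^3$ that are cut by a surface of degree $d$ on a moving surface of degree $e$, have any prescribed collection of singularities, and meet the right number of generic lines and points. For $e=1$ these are planar curves, and the answer is an intersection number on a projective bundle. For $e\geq2$ that intersection number includes an excess contribution from reducible and non-reduced surfaces. We prove that for every $e\geq3$ it still gives the first $e^2+2e-2$ terms of the true count as $d\to\infty$, and we compute the correction to the next term. The relative correction does not depend on the singularities. We also give an asymptotic solution of Schubert's problem for Halphen's curves of maximal genus. We do not resolve the excess intersection; we bound it by constructing sections of line bundles on a family of branchvarieties.
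\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A problem that goes back to Schubert (\cite{Sch}) asks how many curves of a given family in $\P^3$ meet the right number of generic lines and points. For rational and elliptic curves it is solved in every degree by the work of M.~Kontsevich and Yu.~Manin (\cite{KM}), E.~Getzler (\cite{Ge}) and R.~Vakil (\cite{Va}). Curves of large genus move in families of far more than the expected dimension, so they are not counted by Gromov--Witten invariants or by the BPS numbers of \cite{Pa}.

Such curves lie on surfaces of small degree, and one can try to count them by letting the surface move. When the surface is a plane, this has been carried out by S.~Kleiman and R.~Piene (\cite{KP}) for up to eight nodes, by T.~Laarakker (\cite{La}) for any number of nodes, and by N.~Das and R.~Mukherjee (\cite{DM}) for nodes and one further singularity, of total codimension at most four. These methods rely on the fact that a plane cannot degenerate. A surface of higher degree can break into pieces, and the equation of the curve can then vanish on a whole piece. The resulting indeterminacy has been resolved by explicit blow-ups for elliptic quartics (\cite{AV}) and for canonical curves of genus four (\cite{RV}). We know of no such resolution, and of no count, for a surface of arbitrary degree.

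Let us state the question precisely. For $d>e\geq1$ put
\[
n:=\binom{e+3}{3}-1,\qquad M:=\binom{d-e+3}{3},\qquad R:=\binom{d+3}{3}-M .
\]
Thus surfaces of degree $e$ form a $\P^n$, and on each of them $\O(d)$ has $R$ independent sections.

\begin{defn}
Let $\sing=(\sing_1,\ldots,\sing_\delta)$ be a collection, possibly empty, of analytic or topological types of isolated plane curve singularities, of total codimension $k$. Let $r+2s=n+R-1-k$. We denote by $N_{e,d}(\sing;r,s)$ the number of curves that are cut by a surface of degree $d$ on some smooth surface of degree $e$, have exactly the singularities $\sing$, meet $r$ generic lines and pass through $s$ generic points.
\end{defn}

Let $T_{e,d}(\sing)$ be the number of such curves on a \emph{fixed} smooth surface through $R-1-k$ generic points. By J.~Li and Y.~Tzeng (\cite{LT}), it is given for large $d$ by a universal polynomial.

There is an obvious guess $N^{\vir}_{e,d}(\sing;r,s)$ for the answer: multiply the classes of the conditions on the space of pairs of equations, as one does for planar curves (see \eqref{nvir}). For smooth curves it is
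\begin{equation}\label{smooth}
N^{\vir}_{e,d}(\emptyset;r,s)=e^{r}\sum_{j=0}^{n-s}(-1)^j\binom{M}{j}\binom{r}{n-s-j}\Big(\frac de\Big)^{n-s-j}.
\end{equation}
In general $e^{-r}N^{\vir}_{e,d}(\sing;r,s)$ is a polynomial in $d$ for large $d$. Our main result determines how far this guess is correct. Define
\[
\nu:=e^2+2e-2\qquad\textnormal{and}\qquad \kappa_e:=2^{\binom{e+1}{2}}\binom{\binom{e+1}{3}+2}{3}.
\]

\begin{thm}\label{main}
Fix $e\geq3$, a collection $\sing$, an integer $0\leq s\leq n$ and $\varepsilon>0$. As $d\to\infty$,
\begin{equation}\label{maineq}
\frac{N_{e,d}(\sing;r,s)}{N^{\vir}_{e,d}(\sing;r,s)}
=1-\binom{n-s}{\nu}\,\kappa_e\Big(\frac{3}{4d}\Big)^{\nu}+O\big(d^{-\nu-1+\varepsilon}\big).
\end{equation}
For $e=2$ the ratio is $1+O(d^{-6+\varepsilon})$. For every $e$,
\begin{equation}\label{leading}
N_{e,d}(\sing;r,s)=\frac{e^{r}}{(n-s)!}\Big(\frac{d^3}{3}\Big)^{n-s}\,T_{e,d}(\sing)\,\big(1+O(1/d)\big).
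\end{equation}
\end{thm}

So with line conditions only, the guess gives exactly the first $13$ terms of the expansion for curves on cubics, and exactly the first $22$ for curves on quartics.

The method is not confined to complete intersections. Let $H$ denote the class of a plane.

\begin{thm}\label{linked}
Let $Y_0$ be an irreducible family of dimension $p$ of pairs $(S,\Gamma)$, where $S$ is a smooth surface of degree $e\geq2$ and $\Gamma\subset S$ is an effective divisor. Suppose that each $S$ occurs finitely many times, and let $\deg Y_0$ be the number of pairs for which $S$ passes through $p$ generic points. Then the number of triples $(S,\Gamma,C)$ such that $C\in|dH-\Gamma|$ meets $r=p+\dim|dH-\Gamma|$ generic lines is
\begin{equation}\label{linkedeq}
\deg Y_0\cdot\frac{e^{r}}{p!}\Big(\frac{d^3}{3}\Big)^{p}\big(1+O(1/d)\big).
\end{equation}
\end{thm}

Recall that Halphen's problem concerns the curves of largest genus among the smooth connected curves of a given degree that lie on no surface of degree less than $e$. We call them \textbf{Halphen curves}.

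\begin{cor}\label{halphen}
Fix $e\geq3$ and $0\leq u<e$. The number of Halphen curves of degree $ed-u$ meeting the right number of generic lines is given by \eqref{linkedeq}. Here $Y_0$ is the family of smooth surfaces of degree $e$ if $u=0$, of such surfaces with a plane curve of degree $u$ if $1\leq u\leq e-2$, and of such surfaces with a line if $u=e-1$.
\end{cor}

The degrees $\deg Y_0$ that occur here are Noether--Lefschetz numbers of the kind computed in \cite{CLV}.

Let us describe the method. We first make all the surfaces reduced, using the branchvarieties of V.~Alexeev and A.~Knutson (\cite{AK}). This changes the intersection number, and the change is the correction term in \eqref{maineq}. The excess from reducible surfaces remains, and the main work is to show that it is smaller. The true count is the self-intersection of a line bundle whose sections are the polynomials that vanish as fast as a power of the resultant. We show that a polynomial nearly has this property if its degree is spread evenly over the $e$ sheets of the surface. Almost all polynomials are of this kind. This use of the law of large numbers is borrowed from Diophantine approximation (\cite{FW}).

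\begin{rem}
Our results are asymptotic: we do not obtain an exact formula for $N_{e,d}$, and the implied constants depend on $e$ and on $\sing$ or $Y_0$. We also take the numbers $T_{e,d}(\sing)$ as given.
\end{rem}

\section{Setup and Notation}\label{setup}

We work over $\C$. Throughout, $d$ is large, and implied constants do not depend on $d$. The letter $e$ is always the degree of the surface; the exponential function is written $\exp$.

Let $B=\P^n$ be the space of surfaces $\{F=0\}$ of degree $e$, with hyperplane class $a$ and universal surface $\pi:\Su\to B$. Let $\Bnr\subset\Bni\subset B$ be the loci of non-reduced and of non-integral surfaces. For $e\geq2$, their largest components consist of the surfaces that contain a double plane and a plane respectively. Hence
\begin{equation}\label{codim}
\operatorname{codim}\Bnr=\nu,\qquad \operatorname{codim}\Bni=\mu:=\binom{e+2}{2}-3,\qquad 2\mu=\nu+e-2 .
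\end{equation}

The bundle $\E:=\pi_*\O_{\Su}(d)$ has rank $R$, and is the quotient of a trivial bundle by $\O_B(-1)^{M}$. Let $\P(\E)$ be the bundle of lines in $\E$, and let $\lambda$ be the first Chern class of the dual of the tautological line bundle. A point of $\P(\E)$ is a pair $(F,G)$, where $G$ is a form of degree $d$ modulo $F$. The restrictions of $F$ and $G$ to a line $\ell$ have a resultant $\mathrm{Res}_\ell(F,G)$, of degree $d$ in $F$ and $e$ in $G$. So the conditions of meeting a line and of passing through a point have classes
\[
\HL=e\lambda+da\qquad\textnormal{and}\qquad \H_p=\lambda a .
\]
Let $V(\sing)\subset\P(\E)$ be the closure of the set of pairs for which the surface is smooth and the curve has exactly the singularities $\sing$. We define
\begin{equation}\label{nvir}
N^{\vir}_{e,d}(\sing;r,s):=\int_{V(\sing)}\HL^{\,r}\,\H_p^{\,s}.
\end{equation}
All the resultants vanish when $F$ and $G$ have a common factor. This is the source of the excess.

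We will often use the following observation. Any given surface misses a generic point. Hence, on any variety mapping to $B$, the condition of passing through $j$ generic points has codimension at least $j$.

\subsection{Singularities as linear conditions}\label{linear}
Fix $s$ generic points and let $B_s\cong\P^{n-s}$ be the space of surfaces through them. Following \cite[Section 2]{LT}, attach to a singular point $\{f=0\}$ the finite scheme defined by $f$ and a sufficiently high fixed power of the maximal ideal. Consider the pairs $(S,Z)$, where $S\in B_s$ is smooth and $Z\subset S$ is the disjoint union of the $s$ points and of schemes attached to singularities of types $\sing_1,\ldots,\sing_\delta$. Let $Y_0$ be the closure of this set in the relative Hilbert scheme of $\Su$.

For large $d$, the sections vanishing on $Z$ form a subbundle of the pullback of $\E$ to $Y_0$. A generic such section has exactly the singularities $\sing$ and determines $Z$ (\cite[Section 2]{LT}). So the projectivization of this subbundle maps birationally to the locus in $V(\sing)$ of curves through the $s$ points. This locus has class $[V(\sing)]\H_p^s$.

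In both of our theorems, then, we count sections of $\O(d)$ that vanish on a subscheme of dimension at most one, which moves in a family $Y_0$ independent of $d$.

\subsection{Models}
\begin{defn}\label{model}
A \textbf{model} consists of the following data, all independent of $d$.
\begin{enumerate}
\item A smooth irreducible projective variety $Y$ and a morphism $Y\to B$ whose generic surface is smooth, such that the ideal of $\Bni$ pulls back to the ideal of a divisor $\Delta$.
\item A flat family $\pi:\X\to Y$ whose fibers are reduced of pure dimension two, and a finite morphism $\X\to\Su\times_BY$ that is an isomorphism wherever the surface is reduced.
\item A closed subscheme $\Z\subset\X$, flat over $Y$, with fibers of dimension at most one.
\end{enumerate}
\end{defn}

\begin{lem}\label{exist}
Each of the families $Y_0$ above extends to a model after a generically finite base change.
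\end{lem}

\begin{proof}
By \cite[Theorem 0.4]{AK}, the reduced schemes with a finite map to $\P^3$, with given Hilbert polynomial and given total degree in each dimension, form a proper stack with finite stabilizers. Such a stack has a finite cover by a scheme (\cite[Proposition 2.6]{Vi}). So after a generically finite base change, the family of smooth surfaces extends to a family $\X$ of such schemes over a projective base. It maps to the family of surfaces by flatness.

Over a discrete valuation ring, an extension with reduced special fiber is unique (\cite[Section 2]{AK}). Hence $\X_y\to S_y$ is an isomorphism if $S_y$ is reduced, and by flatness the map of families is an isomorphism near such a fiber. Finally, take the closure in the relative Hilbert scheme of $\X$, blow up the ideal of $\Bni$, and resolve singularities.
\end{proof}

Given a model, we define vector bundles on $Y$ by
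\[
\E':=\pi_*\O_{\X}(d),\qquad \Q:=\pi_*\O_{\Z}(d),\qquad \K:=\ker(\E'\to\Q).
\]
For large $d$ the last map is surjective, and all three bundles commute with base change. We set
\[
p:=\dim Y,\qquad \rho:=\operatorname{rank}\K=\frac{ed^2}{2}+O(d),\qquad r:=\dim\P(\K)=p+\rho-1,
\]
and we keep the notation $a$, $\lambda$, $\HL$ on $\P(\K)$.

The resultants are rational sections of $\HL$ on $\P(\K)$; we will see in Lemma \ref{nef} that they are regular. Let $\mathfrak a$ be the ideal they generate, and let $\widetilde\P$ be its normalized blow-up. Let $\H$ be $\HL$ minus the exceptional divisor. As a function of $\ell$, the resultant is the Chow form of the curve $\{F=G=0\}$. So $\H$ is the pullback of the hyperplane class under a morphism from $\widetilde\P$ to the space of Chow forms. In particular $\H$ is nef.

In the situation of Theorem \ref{linked}, the Chow form of $\{F=G=0\}$ is the product of those of $C$ and $\Gamma$. We let $\gamma$ be the nef class on $Y$ obtained by pulling back the hyperplane class by the Chow form of $\Gamma$. In the situation of Theorem \ref{main} we put $\gamma:=0$.

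\begin{lem}\label{enum}
In both situations the number to be computed is $(\H-\gamma)^r/\deg(Y/Y_0)$.
\end{lem}

\begin{proof}
The condition that $C$ meets $\ell$ is a divisor of class $\H-\gamma$ on $\widetilde\P$. Any given point of $\widetilde\P$ lies outside this divisor for generic $\ell$. So $r$ generic divisors of this kind meet in finitely many points, and these avoid any given proper closed subset. The generic $C$ is reduced, hence so is its Chow form. The incidence variety of the tuples $(C,\ell_1,\ldots,\ell_r)$ is therefore generically reduced, and the intersection is transverse by generic smoothness.
\end{proof}

\section{Intersection Numbers}\label{numbers}

We write $s(\cdot)=1/c(\cdot)$ for the total Segre class, so that $s(\E)=(1-a)^M$. On a model, let $\T:=\E'-\E$ in $K$-theory. For a divisor class $\xi$ on $Y$, pushing forward the powers of $\lambda$ gives
\begin{equation}\label{push}
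(\HL+\xi)^r=e^r\int_Y\Big(1+\frac{da+\xi}{e}\Big)^r(1-a)^M\,s(\T)\,c(\Q).
\end{equation}
Since $rd/e-M=d^3/3+O(d^2)$, the coefficient of $a^j$ in $(1+da/e)^r(1-a)^M$ is
\begin{equation}\label{coef}
\frac1{j!}\Big(\frac{d^3}{3}\Big)^j+O(d^{3j-1}).
\end{equation}

We now estimate the other two factors. Let $\mathfrak d$ be the ideal on $B$ generated by the discriminants of the restrictions of $F$ to lines. Its zero set is $\Bnr$. After a blow-up, we may assume that it pulls back to the ideal of a divisor $E$ on $Y$.

\begin{lem}\label{chern}
The classes $s_j(\T)$ and $c_j(\Q)$ are polynomials in $d$ of degree at most $2j$. The coefficient of $d^{2j}$ in $s_j(\T)$ is $(-E/4)^j/j!$. For $j\geq1$, the class $s_j(\T)$ is supported over $\Bnr$.
\end{lem}

\begin{proof}
Both $\T$ and $\Q$ are direct images of twists of fixed sheaves on $Y\times\P^3$, namely $\O_\X/\O_{\Su}$ and $\O_\Z$. Since $H^4=0$, Grothendieck--Riemann--Roch shows that their Chern characters are polynomials in $d$ of degree at most three. As $\Z$ has codimension at least two, $c_1(\Q)$ has degree at most two.

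The multiplicity of a prime divisor of $Y$ in $c_1(\T)$ is the length of $\E'/\E$ at its generic point. This is a Hilbert polynomial $ld^2/2+O(d)$. To find $l$, project to $\P^2$ from a generic point and localize at the generic point of the special fiber of $\P^2$. There $\O_\Su\subset\O_\X$ are free algebras of rank $e$, and $l$ is the length of the quotient. The second algebra is \'etale, because the fibers of $\X$ are reduced. So $2l$ is the order of the discriminant of the first, which is the multiplicity of the divisor in $E$. Hence $c_1(\T)=d^2E/4+O(d)$.

The first two assertions follow, since $\mathrm{ch}_i$ has degree less than $2i$ in $d$ for $i\geq2$. The last one holds because $\E'=\E$ over the reduced surfaces.
\end{proof}

In the situation of Theorem \ref{main} we construct the model in two steps. We first apply Lemma \ref{exist} to $B_s$, with no subscheme. This gives $\X$, $\Delta$ and $E$ on a generically finite cover $B'\to B_s$. We then construct $Y$ over $B'$, using the pullback of $\X$. We arrange that $Y$ maps to $Y_0$, and that the singular points are given by morphisms $\sigma_1,\ldots,\sigma_\delta:Y\to\P^3$. Let $f$ be the relative dimension of $Y\to B'$, and let $q_j'$ be the direct image of $c_{f+j}(\Q)$ in $B'$. It is a class of codimension $j$.

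\begin{lem}\label{qdeg}
The class $q'_j$ is a polynomial in $d$ of degree at most $2\delta+j$.
\end{lem}

\begin{proof}
As a sheaf on $Y\times\P^3$, $\O_\Z$ has a filtration by sheaves on the graphs of the $\sigma_i$ and of $s$ constant maps. So $c(\Q)$ is a polynomial in the classes $d\,\sigma_i^*H$, with coefficients independent of $d$. In a nonzero monomial of degree more than $2\delta+j$, at least $j+1$ of these classes are cubed. Such a monomial is supported over the surfaces through $j+1$ generic points, and this locus has codimension more than $j$ in $B'$.
\end{proof}

Define numbers $q_j$ in the same way from the original family: $q_ja^j$ is the direct image in $B_s$ of $c_{f+j}(\pi_*\O_Z(d))$ on $Y_0$. The same proof shows that $q_j$ is a polynomial of degree at most $2\delta+j$. By Section \ref{linear},
\begin{equation}\label{virformula}
N^{\vir}_{e,d}(\sing;r,s)=e^r\int_{B_s}\Big(1+\frac{da}{e}\Big)^r(1-a)^M\sum_jq_ja^j .
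\end{equation}
This gives \eqref{smooth}, and shows that $e^{-r}N^\vir_{e,d}$ is a polynomial in $d$.

We have $q_0=T_{e,d}(\sing)$, and this has degree exactly $2\delta$. Indeed, by the multiplicativity theorem \cite[Theorem 3.1]{LT}, its coefficient of $d^{2\delta}$ is a positive multiple of the product of the coefficients of $d^2$ for the single singularities $\sing_i$. For one singularity of codimension $k$, that coefficient is $e\binom{k+2}{2}$ times the degree of the corresponding cone in the space of jets, so it is positive. Hence \eqref{coef} and \eqref{virformula} show that
\begin{equation}\label{virlead}
N^{\vir}_{e,d}(\sing;r,s)=\frac{e^{r}}{(n-s)!}\Big(\frac{d^3}{3}\Big)^{n-s}T_{e,d}(\sing)\big(1+O(1/d)\big).
\end{equation}

We need one more intersection number. The corresponding computation for plane curves is due to P.~Aluffi (\cite{Al}).

\begin{lem}\label{kappa}
If $e\geq2$ and $n-s\geq\nu$, then $\int_{B'}(-E)^\nu a^{n-s-\nu}=-\kappa_e\deg(B'/B_s)$.
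\end{lem}

\begin{proof}
Since the $s$ points are generic, the proper transform of $B_s$ in the blow-up of $B$ along $\mathfrak d$ has class $a^s$. So we may assume that $s=0$. By \cite[Section 4.3]{Fu}, we must show that $\kappa_e$ is the product of the degree of the locus $W$ of surfaces containing a double plane and the Samuel multiplicity of $\mathfrak d$ along $W$.

The locus $W$ is the birational image of $\P^3\times\P^{\binom{e+1}3-1}$ under a map of bidegree $(2,1)$. So its degree is $8\binom{\binom{e+1}{3}+2}{3}$.

Let $z^2F'$ be a generic point of $W$, and put $f_2:=F'|_{z=0}$. A transversal slice to $W$ is given by $F=f_0+zf_1+z^2F'$. Here $f_0$ is any ternary form of degree $e$, and $f_1$ lies in a complement to the multiples of $f_2$ among the ternary forms of degree $e-1$. Give weight two to the coefficients of $f_0$, and weight one to the $\binom{e+1}2-3$ coordinates of $f_1$.

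If a generic line meets the plane $z=0$ at $P$, then the discriminant of $F$ on it has initial form proportional to $(f_1^2-4f_0f_2)(P)$, of weight two. These initial forms vanish simultaneously only at the origin: since $f_2$ is square-free, $f_1^2=4f_0f_2$ forces $f_2$ to divide $f_1$. So the multiplicity is $2^\nu$ divided by the product of the weights, which is $2^{\binom{e+1}2-3}$.
\end{proof}

\section{The Comparison Formula}

We can now state the estimate for the excess that remains on a model.

\begin{thm}\label{compare}
Fix a model with $e\geq2$ and a nef divisor $\gamma$ on $Y$. There are positive rational numbers $\eta=O(d^{-1}\log^2d)$ with the following property. Let $\xi=xa+x'\gamma$, for integers $2ed\leq x\leq3ed$ and $0\leq x'\leq p$. Then, for every fixed $A>0$,
\[
(\HL+\xi-\eta\Delta)^r-O(e^rd^{-A})\ \leq\ (\H+\xi)^r\ \leq\ (\HL+\xi)^r .
\]
\end{thm}

\begin{rem}\label{interp}
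The twist by $\xi$ serves only to make the classes nef, and it can be removed. The difference $(\HL+\xi)^r-(\H+\xi)^r$ is a polynomial in $(x/d,x')$ of degree at most $p$. By Lagrange interpolation, any bound for it in the above range also holds at $\xi=0$ and at $\xi=-\gamma$, up to a constant factor.
\end{rem}

\section{Proof of the Formulas}

We prove Theorem \ref{compare} in the first four subsections, and then deduce the results of the introduction.

\subsection{Orders of vanishing along an arc}
By an \textbf{arc} we mean a map from $\operatorname{Spec}\C[[t]]$ to $Y$, or to a projective bundle over $Y$, whose generic surface is smooth. We write $v$ for the order in $t$ and put $\beta:=v(\Delta)$. Let $X$ be the pullback of $\X$ to the arc and $X_0$ its special fiber. We scale $F$ so that $v(F)=0$. All constants below are independent of the arc.

A \textbf{marked line} is a choice of affine coordinates $(x_1,x_2,z)$, together with the line $\ell=\{x_1=x_2=0\}$ and its point $o$ at infinity. We call it \textbf{good} at $y\in Y$ if $o\notin S_y$ and the preimage of $\ell$ in $\X_y$ is reduced. In that case projection from $o$ is a finite map $\X_y\to\P^2$ of degree $e$. It is unramified over the origin, and hence \'etale there, since $\X_y$ has pure dimension two.

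Being good is an open condition on $y$, and at any given $y$ a generic marked line is good. So $Y$ is covered by the open sets $Y_\ell$ on which finitely many marked lines are good. We fix such lines. Theorem \ref{compare} is unaffected by a generically finite base change. We may therefore assume that over $Y_\ell$ the preimage of $\ell$ consists of $e$ disjoint sections $P_1,\ldots,P_e$.

Take an arc centered in $Y_\ell$, and a section $G$ of $\O(d)$ on the generic fiber of $X$. Let $G_j(x_1,x_2)$ be the Taylor series of $G$ at $P_j$, and put $v_j(G):=v(G_j)$. This is the order of $G$ along the component of $X_0$ through $P_j$. A component of degree $e'$ contains exactly $e'$ of the points $P_j$. Since $X_0$ is reduced,
\begin{equation}\label{extend}
G\textnormal{ extends to }X\textnormal{ if and only if }v_j(G)\geq0\textnormal{ for all }j.
\end{equation}
In particular, along an arc in $\P(\E')$ we can normalize $G$ so that $\min_jv_j(G)=0$.

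\begin{lem}\label{nef}
The resultants are regular sections of $\HL$ on $\P(\E')$, and along an arc the ideal they generate has order $\sum_jv_j(G)$. The class $\lambda+da$ is nef on $\P(\E')$.
\end{lem}

\begin{proof}
Parametrize a line as $w+zo$, with $w,o\in\C^4$, and let $g_1,\ldots,g_e$ be the values of $G$ at the roots of $F(w+zo)$. The resultant is $F(o)^d\prod g_j$, and it is a polynomial in $(w,o)$. So its order along an arc is smallest for generic $(w,o)$. A generic line meets each component of $X_0$ in generic points. For such a line $v(F(o))=0$, and the orders of the $g_j$ are the numbers $v_j(G)$. This gives the formula for the order. Regularity follows, since the order is nonnegative on every arc.

Similarly, the $i$-th elementary symmetric function of the quantities $F(o)^dg_j$ is a polynomial in $(w,o)$, and is a regular section of $i(\lambda+da)$. These sections have no common zero, because $\min_jv_j(G)=0$.
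\end{proof}

Fix a large integer $d_1$ such that the rank of $\pi_*\O_\X(d_1)$ exceeds $(e-1)\binom{d_1+2}{2}$.

\begin{lem}\label{loj}
There is an integer $\Lambda\geq1$ such that $|v_i(\varphi)-v_j(\varphi)|\leq\Lambda\beta$, for every arc and every nonzero section $\varphi$ of $\O(d_1)$ on its generic fiber.
\end{lem}

\begin{proof}
Apply Lemma \ref{nef} with $d=d_1$. Away from $\Delta$ the fibers of $\X$ are irreducible, so all the $v_j$ agree and the resultants have no common zero. By the Nullstellensatz, their ideal contains a power $\Lambda$ of the ideal of $\Delta$. Hence $\sum_jv_j(\varphi)\leq\Lambda\beta$ whenever $\min_jv_j(\varphi)=0$.
\end{proof}

\subsection{Linear forms supported on a set of sheets}
For $J\subset\{1,\ldots,e\}$, let $\Phi_J$ be the $\C$-span of the Taylor coefficients of order at most $ed$ at the points $P_j$, $j\in J$. Its elements are sections of $\K^*$ over $Y_\ell$.

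These finitely many coefficients already determine $v_j(G)$. Indeed, $\prod_jG_j$ is the norm of $G$, which is a polynomial of degree at most $ed$. So the reduction modulo $t$ of each factor $t^{-v_j(G)}G_j$ vanishes to order at most $ed$.

Along an arc, $\Phi_J$ generates a submodule of the free $\C[[t]]$-module $\K^*$. We measure its elementary divisors by their orders in $t$. The second part of the next lemma is an estimate in the spirit of Izumi's theorem (\cite{Iz}).

\begin{lem}\label{rank}
Let $|J|=i$, with $1\leq i<e$.
\begin{enumerate}
\item At least $i\rho/e-O(d)$ elementary divisors of $\Phi_J$ have order zero.
\item Suppose that no component of $X_0$ contains both a point $P_j$ with $j\in J$ and one with $j\notin J$. Then, for each integer $1\leq l\leq d$, at least $i\rho/e+ld/2-O(d)$ elementary divisors of $\Phi_J$ have order at most $l\Lambda\beta$.
\end{enumerate}
\end{lem}

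\begin{proof}
Let $X'$ be the normalization of a component of $X_0$ of degree $e'$. The norm to $\P^2$ of a nonzero section of $\O(d)$ on $X'$ is a nonzero form of degree $e'd$. So the section cannot vanish to order more than $d$ at all the points of an \'etale fiber. In particular
\begin{equation}\label{h0}
h^0(X',\O(d))\leq e'\binom{d+2}{2}.
\end{equation}
If the section vanishes to order $l$ along a given prime divisor of $X'$, then its norm has a fixed factor of degree at least $l$. The same argument, applied at a generic point of $\P^2$, shows that such sections form a space of dimension at most
\begin{equation}\label{h0l}
\frac{e'}{2}\Big(d-\frac{l}{e'}\Big)^2+O(d)\ \leq\ \frac{e'd^2}{2}-\frac{ld}{2}+O(d).
\end{equation}

(1) By the first observation, the Taylor coefficients of order at most $d$ at all $e$ points span $\K^*$ modulo $t$. The points outside $J$ supply at most $(e-i)\binom{d+2}{2}$ of them. So $\Phi_J$ has rank at least $\rho-(e-i)\binom{d+2}2=i\rho/e-O(d)$ modulo $t$.

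(2) Call a component \emph{outer} if it contains no $P_j$ with $j\in J$. Consider the sections $\varphi$ of $\O(d_1)$ on the generic fiber that satisfy $v_j(\varphi)\geq0$ for all $j\notin J$. By Lemma \ref{loj} they form a lattice. Its reduction modulo $t$ embeds in the space of rational sections of $\O(d_1)$ on the outer components. By \eqref{h0} and the choice of $d_1$, not all of these rational sections are regular on the normalizations.

So we can choose $\varphi$ whose reduction has a pole along a prime divisor $\Gamma'$ of the normalization $X'$ of an outer component. The order of $\varphi$ along that component is zero. Hence $v_j(\varphi)\geq-\Lambda\beta$ for all $j$, by Lemma \ref{loj}.

Choose a basis of $\K$ that diagonalizes $\Phi_J$. Let $U\subset\K$ be the direct summand spanned by the basis vectors whose elementary divisor vanishes or has order more than $l\Lambda\beta$. For $G\in U$ we have $v_j(G)>l\Lambda\beta$ for $j\in J$. So the reduction of $G$ vanishes on the components that are not outer. Moreover $\varphi^lG$ extends to $X$, by \eqref{extend}. So the reduction of $G$ vanishes to order at least $l$ along $\Gamma'$. The outer components have total degree $e-i$, and \eqref{h0} and \eqref{h0l} give
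\[
\operatorname{rank}U\leq\frac{(e-i)d^2}{2}-\frac{ld}2+O(d).
\]
This is the assertion.
\end{proof}

\subsection{A bounded collection of flags}
Put
\[
\sigma:=\lceil\log d\rceil,\qquad \theta:=\frac{2e\sigma d}{\rho},\qquad \eta:=4e\sigma\Lambda\theta=O\Big(\frac{\log^2d}{d}\Big).
\]
Consider an arc in $\P(\K)$ centered over $Y_\ell$, and put $b:=4\sigma\Lambda\beta$. Number the sheets so that the orders $v_j:=v_j(G)$ satisfy $v_1\geq\cdots\geq v_e=0$. Call $i<e$ a \textbf{gap} if $v_i-v_{i+1}>b$. The \textbf{pattern} of the arc consists of the line $\ell$, the numbering, and the set of gaps. The number of patterns is bounded independently of $d$.

Given a pattern, put $\rho_0^+:=0$ and, for $1\leq i<e$,
\[
\rho_i^-:=\lfloor i\rho/e\rfloor-\sigma d,\qquad
\rho_i^+:=\begin{cases}\lfloor i\rho/e\rfloor+\sigma d&\textnormal{if $i$ is a gap,}\\ \rho_i^-&\textnormal{otherwise.}\end{cases}
\]
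A \textbf{sequence} for this pattern is a list $\phi_1,\ldots,\phi_{\rho^+_{e-1}}$ such that $\phi_k\in\Phi_{\{1,\ldots,i\}}$ for $\rho_{i-1}^+<k\leq\rho_i^+$. The sequences form an affine space. We call a sequence \textbf{optimal} for the arc if it minimizes the order of $\omega_k:=\phi_1\wedge\cdots\wedge\phi_k$ for each $k=\rho_i^\pm$. For a given arc, a generic sequence is optimal.

\begin{claim}\label{flag}
Take an optimal sequence for an arc. Let $U_i^\pm\subset\K^*$ be the saturation of the $\C[[t]]$-module generated by its first $\rho_i^\pm$ terms. Then $U_i^\pm$ has rank $\rho_i^\pm$, and
\[
v(\psi(G))\geq v_i\quad\textnormal{for }\psi\in U_i^-,\qquad\qquad v(\psi(G))\geq v_i-b\quad\textnormal{for }\psi\in U_i^+ .
\]
\end{claim}

\begin{proof}
We argue by induction along the chain $0\subset U_1^-\subset U_1^+\subset U_2^-\subset\cdots$. Let $U'\subset U$ be a step, corresponding to the indices $k'<k$. Put $b':=0$ if $k=\rho_i^-$, and $b':=b$ if $k=\rho_i^+>\rho_i^-$. Write $\Phi:=\Phi_{\{1,\ldots,i\}}$.

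At least $k$ elementary divisors of $\Phi$ have order at most $b'$. In the first case this is Lemma \ref{rank}(1), as $\sigma\to\infty$. In the second case it is Lemma \ref{rank}(2) with $l=4\sigma$, which applies because $v_i>v_{i+1}$. Hence the image of $\Phi$ in the free module $\K^*/U'$ has at least $k-k'$ elementary divisors of order at most $b'$.

Now keep $\phi_1,\ldots,\phi_{k'}$ fixed and vary the next $k-k'$ terms. The order of $\omega_k$ is that of $\omega_{k'}$ plus the order of the wedge product of the new terms in $\K^*/U'$. The smallest possible value of the latter is the sum of the orders of the $k-k'$ smallest elementary divisors of the image of $\Phi$. By optimality this value is attained. The elementary divisors of the new terms are termwise at least as large as these, so they are equal to them. Therefore $U$ has rank $k$, and
\[
t^{b'}U\subset U'+\langle\phi_{k'+1},\ldots,\phi_k\rangle .
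\]

The new terms take values of order at least $v_i$ on $G$. So do the elements of $U'$, by induction. (If $U'=U_{i-1}^+\neq U_{i-1}^-$, we use that $v_{i-1}-b>v_i$.) The claim follows.
\end{proof}

\begin{claim}\label{finite}
For each pattern there are $p+1$ sequences such that, for every arc with that pattern, one of them is optimal.
\end{claim}

\begin{proof}
For each $k=\rho_i^\pm$, let $I_k$ be the ideal on $Y_\ell$ generated by the coordinates of $\omega_k$, as the sequence varies. By Claim \ref{flag}, these ideals do not vanish identically on an arc with the given pattern. So the arc lifts to the blow-up $Y'$ of their product.

On $Y'$, divide $\omega_k$ by a local generator of $I_k$. A sequence is optimal for an arc exactly when none of these quotients vanishes at the center of the lifted arc. Thus each sequence fails on a closed subset of $Y'$, and any given point of $Y'$ lies outside this subset for a generic sequence. As $\dim Y'=p$, the subsets attached to $p+1$ generic sequences have empty intersection.
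\end{proof}

We fix these sequences for all patterns, and discard those that are optimal for no arc. The terms of each remaining sequence are linearly independent at the generic point of $Y$.

\subsection{Proof of Theorem \ref{compare}}
The ideal of $\Bni$ is generated in some degree $d_0$, so $d_0a-\Delta$ is nef. We have
\[
\HL+\xi-\eta\Delta=e(\lambda+da)+\big(x-(e-1)d\big)a-\eta\Delta+x'\gamma .
\]
By Lemma \ref{nef}, this class is nef for large $d$. So are $\HL+\xi$ and $\H+\xi$. For a nef class $D$ we have $D^r=\lim r!\,h^0(mD)/m^r$ (\cite[Corollary 1.4.41]{Laz}).

The sections of $m(\H+\xi)$ are the sections of $m(\HL+\xi)$ that have order at least $m\,v(\mathfrak a)$ along every arc. This proves the upper bound.

For the lower bound, let $m$ be sufficiently divisible. A section $\Theta$ of $m(\HL+\xi-\eta\Delta)$ is a polynomial of degree $em$ on the fibers of $\K$, with coefficients in a line bundle on $Y$. Call $\Theta$ \textbf{balanced} if, at the generic point of $Y$, for each of our sequences and each $i<e$:
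\begin{enumerate}
\item[(i)] $\Theta$ lies in the $(i-\theta)m$-th power of the ideal $(\phi_1,\ldots,\phi_{\rho_i^-})$;
\item[(ii)] if $i$ is a gap, $\Theta$ lies in the $im$-th power of the ideal $(\phi_1,\ldots,\phi_{\rho_i^+})$.
\end{enumerate}
The lower bound is a consequence of the next two claims.

\begin{claim}
A balanced section, multiplied by the equation of $m\eta\Delta$, is a section of $m(\H+\xi)$.
\end{claim}

\begin{proof}
Take an arc, and an optimal sequence for it from our collection. Expand $\Theta$ in a $\C[[t]]$-basis of $\K^*$ adapted to the flag of Claim \ref{flag}. The coefficients lie in $\C[[t]]$. Every monomial that occurs has at least $(i-\theta)m$ factors in $U_i^-$, and at least $im$ factors in $U_i^+$ if $i$ is a gap.

Fix such a monomial. For $u>0$, let $n(u)$ be the number of its factors whose value on $G$ has order at least $u$. Suppose that $v_{i+1}<u\leq v_i$. By Claim \ref{flag} we have $n(u)\geq(i-\theta)m$. If moreover $u\leq v_i-b$, then $i$ is a gap, and $n(u)\geq im$. So the order of the monomial on $G$ is
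\[
\int_0^\infty n(u)\,du\ \geq\ m\sum_{i<e}i(v_i-v_{i+1})-me\theta b\ =\ m\sum_jv_j-m\eta\beta .
\]
The equation of $m\eta\Delta$ has order $m\eta\beta$, and $\sum_jv_j=v(\mathfrak a)$ by Lemma \ref{nef}.
\end{proof}

\begin{claim}
For $m$ large in terms of $d$, the balanced sections have codimension $O(e^rd^{-A})\,m^r/r!$.
\end{claim}

\begin{proof}
The number of conditions (i) and (ii) is bounded, so it suffices to treat one of them. Say that it concerns $\phi_1,\ldots,\phi_k$. Using further Taylor coefficients, complete these to a basis $\phi_1,\ldots,\phi_\rho$ of $\K^*$ at the generic point of $Y$, and expand $\Theta$ in this basis. The condition says that the coefficients of certain monomials vanish.

We first bound the space in which one coefficient lies. Solve $F=0$ for $z$ by a power series at $P_j$. This shows that a Taylor coefficient of order at most $ed$ of a form of degree $d$ is a polynomial of degree $O(d)$ in finitely many fixed rational functions on $Y$. These are $z(P_j)$, $1/F_z(P_j)$ and the coefficients of $F$, where $F$ is scaled to be monic in $z$. In addition, a fixed nonzero ideal of $\O_Y$ annihilates $\O_\X/\O_\Su$, and so multiplies $\E'$ into $\E$.

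Hence the $\phi_j$ are sections of $\K^*\otimes\mathcal A^{q}$, for a fixed ample line bundle $\mathcal A$ and some $q=O(d)$. By Cramer's rule, taking coordinates in our basis embeds $\K^*$ in a sum of copies of $\det\K^*\otimes\mathcal A^{q(\rho-1)}$. This line bundle has degree $O(d^3)$ with respect to $\mathcal A$, by Lemma \ref{chern}. So each coefficient of $\Theta$ is a section of a line bundle of degree $O(d^3m)$, and lies in a space of dimension $O((d^3m)^p)$.

We next count the monomials. They are those whose degree in the first $k$ variables is less than $w\cdot em$, where $w=(i-\theta)/e$ in case (i) and $w=i/e$ in case (ii). In both cases $k-w\rho\geq\sigma d-1$. As $m\to\infty$, their proportion among all monomials of degree $em$ tends to the probability that at least $k$ out of $\rho-1$ independent uniform points of $[0,1]$ lie in $[0,w]$. By Hoeffding's inequality, this is at most
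\[
\exp\big(-2(\sigma d-1)^2/\rho\big)\leq\exp(-\sigma^2/e).
\]
The number of all monomials is asymptotic to $(em)^{\rho-1}/(\rho-1)!$, and $r!/(\rho-1)!=O(d^{2p})$. So the codimension is
\[
O\big(e^r\,d^{5p}\exp(-\sigma^2/e)\big)\,m^r/r! .
\]
Since $\sigma\geq\log d$, this proves the claim.
\end{proof}

This completes the proof of Theorem \ref{compare}. \qed

\subsection{Proof of Theorem \ref{main}}
For $e=1$ the resultants have no common zero, so $N_{1,d}=N^\vir_{1,d}$. Let $e\geq2$, and use the model $Y\to B'\to B_s$ of Section \ref{numbers}. By \eqref{push},
\begin{equation}\label{expand}
(\HL+xa-\eta\Delta)^r=e^r\int_{B'}\Big(1+\frac{(d+x)a-\eta\Delta}{e}\Big)^r(1-a)^M\,s(\T)\sum_jq'_j .
\end{equation}
For $0\leq x\leq3ed$, expand the integrand into multiples of the classes
\[
a^{u_0}\,\Delta^{u_1}\,s_{u_2}(\T)\,q'_{u_3},\qquad u_0+u_1+u_2+u_3=n-s .
\]
The numerical coefficient of such a class is $O(d^{3u_0}(d^2\eta)^{u_1})$. By Lemmas \ref{chern} and \ref{qdeg} and by \eqref{virlead}, its contribution to \eqref{expand}, divided by $N^\vir_{e,d}$, is
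\begin{equation}\label{size}
O\Big(\big(d^{-1}\log d\big)^{2u_1}\,d^{-u_2-2u_3}\Big).
\end{equation}

Many of these contributions vanish. The cycle $\Delta^{u_1}s_{u_2}(\T)q'_{u_3}$ has codimension $u:=u_1+u_2+u_3$. It is supported over $\Bni$ if $u_1>0$, and over $\Bnr$ if $u_2>0$. These loci have codimension at least $\mu$ and $\nu$ in $B_s$. So the direct image of the cycle in $B_s$ is zero if $u_1>0$ and $u<\mu$, and also if $u_2>0$ and $u<\nu$.

We now sort the remaining terms into three groups.

\emph{Terms with $u_1>0$.} If $u_2>0$, then $u\geq\nu$, and \eqref{size} is $O(d^{-\nu-1+\varepsilon})$. If $u_2=0$, then $u\geq\mu$, and \eqref{size} is $O(d^{-2\mu+\varepsilon})$. These terms make up the difference between $(\HL+xa-\eta\Delta)^r$ and $(\HL+xa)^r$. By Theorem \ref{compare}, Remark \ref{interp} and Lemma \ref{enum}, we conclude that
\begin{equation}\label{step}
N_{e,d}=\frac{\HL^{\,r}}{\deg(Y/Y_0)}+N^\vir_{e,d}\cdot O\big(d^{-\nu-1+\varepsilon}+d^{-2\mu+\varepsilon}\big).
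\end{equation}
Here $\HL^{\,r}$ is computed on $\P(\K)$. It is the sum of the terms with $u_1=0$, taken at $x=0$.

\emph{Terms with $u_1=u_2=0$.} Over the reduced surfaces, $\Z$ is pulled back from $Y_0$. So for $j<\nu$, the direct image of $q'_j$ in $B_s$ is $\deg(Y/Y_0)\,q_ja^j$. By \eqref{virformula} and \eqref{size}, these terms contribute $N^\vir_{e,d}\,(1+O(d^{-2\nu}))$ to \eqref{step}.

\emph{Terms with $u_1=0$ and $u_2>0$.} Here $u\geq\nu$, so all of them have relative size $O(d^{-\nu-1})$, except the one with $u_2=\nu$ and $u_3=0$. That term is present when $n-s\geq\nu$. By \eqref{coef} and Lemmas \ref{chern} and \ref{kappa}, it contributes
\[
-\,\frac{e^r}{(n-s-\nu)!}\Big(\frac{d^3}{3}\Big)^{n-s-\nu}\cdot\frac{\kappa_e}{\nu!}\Big(\frac{d^2}{4}\Big)^{\nu}\cdot T_{e,d}(\sing)\,\big(1+O(1/d)\big)
\]
to \eqref{step}. Dividing by \eqref{virlead}, we get $-\binom{n-s}{\nu}\kappa_e\big(\frac{3}{4d}\big)^\nu+O(d^{-\nu-1})$.

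By \eqref{codim}, we have $2\mu\geq\nu+1$ for $e\geq3$. This gives \eqref{maineq}. For $e=2$ we have $2\mu=\nu=6$, which gives the second assertion. Finally, \eqref{leading} follows from these and \eqref{virlead}. \qed

\subsection{Proof of Theorem \ref{linked}}
Take a model of $Y_0$, and apply \eqref{push} with $\xi$ replaced by $xa+x'\gamma-\eta\Delta$, for $x=O(d)$ and $x'=O(1)$. By Lemma \ref{chern}, every term that involves $\gamma$, $\Delta$, or a class of positive degree from $s(\T)$ or $c(\Q)$, is $O(e^rd^{3p-1})$. Hence Theorem \ref{compare} and Remark \ref{interp} give
\[
(\H-\gamma)^r=(\HL-\gamma)^r+O(e^rd^{3p-1})=e^r\int_Y\Big(1+\frac{da}e\Big)^r(1-a)^M+O(e^rd^{3p-1}).
\]
We have $\int_Ya^p=\deg(Y/Y_0)\deg Y_0$. The theorem now follows from \eqref{coef} and Lemma \ref{enum}. \qed

\subsection{Proof of Corollary \ref{halphen}}
By L.~Gruson and C.~Peskine (\cite{GP}), if $ed-u>e(e-1)$, the Halphen curves of degree $ed-u$ are the smooth curves linked to a plane curve $\Gamma$ of degree $u$ by surfaces of degrees $e$ and $d$. (For $u=0$ they are the complete intersections.) These curves form an irreducible family, and a generic one lies on a smooth surface $S$ of degree $e$. For large $d$, the curve $C$ determines $S$, and hence the divisor class of $\Gamma$.

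If $1\leq u\leq e-2$, a generic $\Gamma$ is irreducible with $\Gamma^2=u(u+1-e)<0$, so it is determined by its class. If $u=e-1$, then $\Gamma$ moves in the pencil residual to a line of $S$, and this line is determined by the class. In that case we take for $\Gamma$ the member of the pencil whose plane contains a fixed point. In every case the curves $C$ correspond birationally to the triples $(S,\Gamma,C)$ of Theorem \ref{linked}. \qed

\section{Verification with other results and low degree checks}

\subsection{Planar curves}
For $e=1$, formula \eqref{smooth} is exact. With $s=0$ it gives $448-448+96-4=92$ for $d=2$, which is Schubert's number of conics meeting eight lines. For $d=3$ it gives $1500$. With $s=2$ it gives
\[
rd-M=\tfrac13\,d(d-1)(d+4).
\]
These values agree with \cite[Section 8]{DM}.

For singular planar curves, \eqref{leading} says that the counts with $s=2,1,0$ are asymptotic to $d^3/3$, $d^6/18$ and $d^9/162$ times the count with $s=3$. For one cusp, the formulas of \cite{DM} with $s=3,2,1,0$ have leading terms $12d^2$, $4d^5$, $\frac23d^8$ and $\frac2{27}d^{11}$. These have the predicted ratios.

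\subsection{The constant $\kappa_e$}
The discriminants that generate $\mathfrak d$ express tangency to a line. So Lemma \ref{kappa} says that $(2e-2)^\nu-\kappa_e$ smooth surfaces of degree $e$ are tangent to $\nu$ generic lines and pass through $n-\nu$ generic points. For quadrics this is $2^6-8=56$, as in \cite{Sch}. For cubics it is $4^{13}-1280=67107584$, as in \cite{BDFK}.

\section{Explicit Formulas}

We record some cases with $s=0$. We write $[a^j]$ for the coefficient of $a^j$.

For smooth curves on a moving cubic we have $r=\frac32d(d+1)+19$, and
\begin{align*}
N_{3,d}(\emptyset;r,0)&=3^r\cdot[a^{19}]\Big\{\Big(1+\frac{da}3\Big)^r(1-a)^{\binom d3}\Big\}\\
&\qquad\times\Big(1-1280\binom{19}{13}\Big(\frac3{4d}\Big)^{13}+O(d^{-14+\varepsilon})\Big).
\end{align*}
For smooth curves on a moving quartic we have $r=2d^2+35$, and
\begin{align*}
N_{4,d}(\emptyset;r,0)&=4^r\cdot[a^{34}]\Big\{\Big(1+\frac{da}4\Big)^r(1-a)^{\binom{d-1}3}\Big\}\\
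&\qquad\times\Big(1-225280\binom{34}{22}\Big(\frac3{4d}\Big)^{22}+O(d^{-23+\varepsilon})\Big).
\end{align*}
For curves with $\delta_1$ nodes, $\delta_2$ cusps and $\delta_3$ tacnodes on a moving surface of any degree $e$,
\[
N_{e,d}(\sing;r,0)\ \sim\ \frac{e^r}{n!}\Big(\frac{d^3}3\Big)^n\,
\frac{(3ed^2)^{\delta_1}}{\delta_1!}\,\frac{(12ed^2)^{\delta_2}}{\delta_2!}\,\frac{(50ed^2)^{\delta_3}}{\delta_3!}.
\]
Finally, let $r$ be the dimension of the family of Halphen curves of degree $ed-1$. The number of these curves that meet $r$ generic lines is asymptotic to
\[
27\cdot\frac{3^r}{19!}\Big(\frac{d^3}3\Big)^{19}\quad\textnormal{if }e=3,
\qquad\qquad
320\cdot\frac{4^r}{33!}\Big(\frac{d^3}3\Big)^{33}\quad\textnormal{if }e=4 .
\]
Here $27$ is the number of lines on a cubic surface, and $320$ is the degree of the hypersurface of quartics that contain a line.

\end{document}
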